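\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{cite}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Scalar Quantization and the Generalized Degrees of Freedom of the Interference Channel with Relay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the formula of Chaaban and Sezgin for the generalized degrees of freedom (GDoF) of the symmetric Gaussian interference relay channel whose source-relay link is no stronger than its interference link. Lattice codes and layered cooperative messages are not needed. The users send one common and one private message each, and the relay forwards the output of a scalar quantizer. The achievable rates are read off the minors of one $2\times3$ matrix, and the six upper bounds follow from three entropy inequalities. The proof determines the sum-capacity within a constant gap when the ratio of the direct and interference gains is bounded away from one. When these gains are exactly equal, the formula needs a correction, which is also proved.
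\end{abstract}

\section{Introduction}
Since the capacity of most interference networks is unknown, much of what is understood about them comes from high-power approximations. The generalized degrees of freedom (GDoF) \cite{ETW} is such an approximation, in which each link is allowed to grow with its own exponent.

This freedom matters when a relay is added to the two-user interference channel (IC), which gives the interference relay channel (IRC). The relay leaves the ordinary degrees of freedom unchanged \cite{CJ}, but Chaaban and Sezgin showed that it can raise the GDoF \cite{CS}; see also the journal version \cite{CSj}. They expressed the GDoF of the symmetric IRC as a minimum of six terms when the source-relay link is no stronger than the interference link. The opposite regime was settled later in \cite{GCS}.

The scheme of \cite{CS} superposes a private codeword, a common codeword, and a stack of nested-lattice codewords whose sums are decoded by the relay. It comes in two variants with different decoding orders. The powers and the number of lattice layers are tuned to the channel, and this number is not bounded over the parameter space. The converse combines two cut-set bounds, two bounds from \cite{CSa}, and two further bounds.

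Compression at the relay has also been studied for the IRC \cite{TY}. In particular, Kang et al.\ \cite{KLCS} derived a general inner bound by combining Han--Kobayashi splitting \cite{HK} with noisy network coding \cite{NNC}. Schemes of this type are known to be within a constant gap of capacity for a weak relay with out-of-band links to the receivers \cite{ZY}, and for a weak relay that hears only one source \cite{BPY}. In the IRC of \cite{CS}, the relay hears both sources and transmits in their band.

In this paper, we show that a very plain scheme of the same type attains the GDoF in the whole regime of \cite{CS}. The relay rounds each received sample to one of $q$ values and sends these values in the next block. A receiver that decodes backwards can use them as a second antenna, so it faces an ordinary three-user multiple-access channel (MAC). Apart from the rates, $q$ is the only parameter to choose. We also give a short common derivation of the six upper bounds. Beyond Fano's inequality and basic properties of entropy, the only result we quote is the MAC coding theorem. The model is set up next.

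\section{Network Model and Notation}
\label{Section:Model}
The symmetric real Gaussian IRC has direct gain $h_d$, interference gain $h_c$, relay-destination gain $h_r$, and source-relay gain $h_{sr}$, all positive. Every node has power $P$. Put $s=h_d\sqrt P>1$ and $L=\log s$, and define the exponents of \cite{CS} by
\begin{align*}
h_c\sqrt P=s^\alpha,\qquad h_r\sqrt P=s^\beta,\qquad h_{sr}\sqrt P=s^\gamma .
\end{align*}
As is customary, $\alpha,\beta,\gamma\geq0$. After the inputs are divided by $\sqrt P$, each channel use is described by
\begin{align*}
Y_i&=sX_i+s^\alpha X_j+s^\beta X_r+Z_i,\qquad \{i,j\}=\{1,2\},\\
Y_r&=s^\gamma(X_1+X_2)+Z_r,
\end{align*}
where all noise samples are independent and $\mathcal N(0,1)$. Each input sequence satisfies $\mathbb E\|X^n\|^2\leq n$. Our scheme will even satisfy $|X|\leq1$ in every channel use.

The messages $m_1,m_2$ are independent and uniform, with rates $R_1,R_2$. The sequence $X_i^n$ is a function of $m_i$, and the relay symbol $X_{rk}$ at time $k$ is a function of $Y_r^{k-1}$. Receiver $i$ estimates $m_i$ from $Y_i^n$. The sum-capacity $C_\Sigma$ is the supremum of $R_\Sigma=R_1+R_2$ over sequences of codes whose error probability tends to zero.

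\begin{definition}
The GDoF is $d=\lim_{s\to\infty}C_\Sigma/L$, where $\alpha$, $\beta$, and $\gamma$ are held fixed.
\end{definition}

Logarithms are binary and $x^+=\max\{x,0\}$. The constants in $O(\cdot)$ are absolute: they do not depend on $s,\alpha,\beta,\gamma$, or $n$. We abbreviate
\begin{align*}
p=(1-\alpha)^+=\max\{1,\alpha\}-\alpha .
\end{align*}

\section{Main Result}
\label{Section:Main}
The expression found in \cite[Theorem 1]{CS} is
\begin{align}
\label{D}
D=\min\left\{\begin{array}{c}
2\max\{1,\beta\}\\
2\max\{1,\gamma\}\\
\max\{1,\alpha,\beta\}+\max\{1,\alpha\}-\alpha\\
2\max\{1,\alpha\}+\gamma-\alpha\\
2\max\{\alpha,\beta,1-\alpha\}\\
2\max\{\alpha,1+\gamma-\alpha\}\end{array}\right\}.
\end{align}
We assume $\gamma\leq\alpha$ from now on. The last two entries of \eqref{D} are then unchanged if $1-\alpha$ is replaced by $p$.

\begin{theorem}
\label{Thm:Main}
Let $\gamma\leq\alpha$. If $\alpha\neq1$, then $d=D$. More precisely, for every $s>1$,
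\begin{align}
\label{Gap}
DL+\log\kappa-O(1)\leq C_\Sigma\leq DL+O(1),
\end{align}
where $\kappa=|h_d-h_c|/\max\{h_d,h_c\}=1-s^{-|1-\alpha|}$. If $\alpha=1$, then $d=1$.
\end{theorem}

The statement in \cite{CS} makes no exception for $\alpha=1$, which means $h_c=h_d$. There $D=\min\{\max\{1,\beta\},1+\gamma\}$, and this exceeds $1$ exactly when $\beta>1$ and $\gamma>0$. Thus Theorem~\ref{Thm:Main} shows that $d=D$ fails at those points and holds at all others. Singularities at equal gains are familiar, see for instance \cite{JV}. If the exponents are read only as limits, with $h_c/h_d$ bounded away from $1$, then \eqref{Gap} and the continuity of $D$ give the value $D$ at $\alpha=1$ as well.

Section~\ref{Section:Upper} gives the upper bound in \eqref{Gap} and settles $\alpha=1$. Section~\ref{Section:QF} describes the scheme, and Section~\ref{Section:GDoF} shows that it attains the lower bound.

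\section{Upper Bounds}
\label{Section:Upper}
Define
\begin{align*}
\tilde Y_i=Y_i-s^\beta X_r,\qquad S_i=s^\alpha X_i+Z_j\quad(j\neq i).
\end{align*}
The message $m_i$ can be decoded from $Y_i^n$. It can also be decoded from $(\tilde Y_i^n,Y_r^n)$, because $Y_r^n$ determines $X_r^n$. The three usual sum-rate bounds of the IC \cite{EC,ETW} hold for either observation.

\begin{theorem}
\label{Thm:Upper}
Let $W_i=Y_i$ for $i=1,2$, or let $W_i=(\tilde Y_i,Y_r)$ for $i=1,2$. Any sequence of codes with vanishing error probability satisfies, for large $n$,
\begin{align}
\label{UB1}
nR_\Sigma&\leq h(W_1^n|X_2^n)+h(W_2^n|X_1^n)+O(n),\\
\label{UB2}
nR_\Sigma&\leq h(W_1^n)+npL+O(n),\\
\label{UB3}
nR_\Sigma&\leq h(W_1^n|S_1^n)+h(W_2^n|S_2^n)+O(n).
\end{align}
\end{theorem}

The proof is in Appendix~\ref{App}. The same two choices of observation appear in the converses of \cite{KLCS,BPY} for their channels.

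To evaluate the bounds, say that a sequence $A^n$ has \emph{level} $f$ if $\mathbb E\|A^n\|^2=O(ns^{2f})$. Since the Gaussian law maximizes entropy, such a sequence has $h(A^n)\leq nfL+O(n)$. A sum of a few sequences has the largest of their levels, however they are correlated. If $A^n$ has level $f$, and $X^n$ and $F^n$ have level $0$, then eliminating $X^n$ from the first component gives
\begin{align}
&h(s^eX^n+A^n,\ s^\gamma X^n+F^n)\nonumber\\
&\qquad\leq h(A^n-s^{e-\gamma}F^n)+h(s^\gamma X^n+F^n)\nonumber\\
\label{Pair}
&\qquad\leq n\max\{e,f+\gamma\}L+O(n).
\end{align}
Each entropy in the following table is at most $nL$ times its entry, plus $O(n)$. The same holds with the users exchanged.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & $W_1=Y_1$ & $W_1=(\tilde Y_1,Y_r)$\\
\midrule
$h(W_1^n|X_2^n)$ & $\max\{1,\beta\}$ & $\max\{1,\gamma\}$\\
$h(W_1^n)$ & $\max\{1,\alpha,\beta\}$ & $\max\{1,\alpha\}+\gamma$\\
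$h(W_1^n|S_1^n)$ & $\max\{\alpha,\beta,p\}$ & $\max\{\alpha,p+\gamma\}$\\
\bottomrule
\end{tabular}
\end{center}
Indeed, the first column lists the levels of $Y_1-s^\alpha X_2$, of $Y_1$, and of
\begin{align*}
Y_1-s^{1-\alpha}S_1=s^\alpha X_2+s^\beta X_r+Z_1-s^{1-\alpha}Z_2 .
\end{align*}
The middle entry of the second column is the sum of the levels of $\tilde Y_1$ and $Y_r$. For the other two entries, subtract multiples of the conditioning variable from $(\tilde Y_1,Y_r)$ to get, respectively,
\begin{gather*}
(sX_1+Z_1,\ \ s^\gamma X_1+Z_r),\\
(s^\alpha X_2+Z_1-s^{1-\alpha}Z_2,\ \ s^\gamma X_2+Z_r-s^{\gamma-\alpha}Z_2),
\end{gather*}
and apply \eqref{Pair} with $(e,f)=(1,0)$ and $(e,f)=(\alpha,p)$.

Theorem~\ref{Thm:Upper} tells us to double the first and third rows and to add $p$ to the second. This yields the six entries of \eqref{D}, in order. Hence $C_\Sigma\leq DL+O(1)$.

Now let $\alpha=1$. Then $(m_1,m_2,Y_1^n)$ and $(m_1,m_2,Y_2^n)$ have the same law. Both messages can therefore be decoded from $Y_1^n$, and so from $(\tilde Y_1^n,Y_r^n)$. Fano's inequality and \eqref{Pair}, with $X=X_1+X_2$ and $(e,f)=(1,0)$, give
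\begin{align*}
nR_\Sigma\leq h(\tilde Y_1^n,Y_r^n)+O(n)\leq nL+O(n).
\end{align*}
One user alone achieves $\frac12\log(1+s^2)\geq L$, so $d=1$.

\section{Achievability: Scalar Quantize-and-Forward}
\label{Section:QF}
Let $U_1,U_2,V_1,V_2,X_r$ be independent and uniform on $[-\frac12,\frac12]$, and set
\begin{align}
\label{Input}
X_i=U_i+s^{-\alpha}V_i .
\end{align}
As in \cite{ETW}, the private signal $V_i$ reaches the other receiver at the noise level. Since $\gamma\leq\alpha$, it is no stronger at the relay.

Divide $[-2,2]$ into $q$ equal intervals, and let $Q$ be the midpoint nearest to $s^{-\gamma}Y_r$. Some midpoint lies within $2/q$ of $X_1+X_2$, so the triangle inequality gives
\begin{align}
\label{QErr}
|Q-X_1-X_2|\leq 2/q+2s^{-\gamma}|Z_r| .
\end{align}

\begin{theorem}
\label{Thm:QF}
Let the positive integer $q$ satisfy
\begin{align}
\label{Cq}
\log q<I(X_r;Y_1|U_1,U_2).
\end{align}
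Then $C_\Sigma\geq2(R_p+R_c)$ for all $R_p,R_c\geq0$ such that
\begin{align}
\label{Cp}
R_p&<I(V_1;Y_1|U_1,U_2,X_r),\\
\label{Cc1}
|T|R_c&<I(U_T;Y_1,Q|U_{T^c},X_r),\\
\label{Cc2}
|T|R_c+\log q&<I(U_T,X_r;Y_1,Q|U_{T^c})
\end{align}
for every nonempty $T\subseteq\{1,2\}$, where $U_T=(U_i)_{i\in T}$. If $R_p$ or $R_c$ is zero, the constraints containing it may be dropped.
\end{theorem}

\begin{proof}
We use the MAC coding theorem in its random coding form \cite[Sec.~15.3]{CT}. Consider a memoryless channel with independent inputs $\xi_j$ and output $W$, and draw independent i.i.d.\ codebooks of rates $R_j'$. If $\sum_{j\in J}R_j'<I(\xi_J;W|\xi_{J^c})$ for every nonempty $J$, then the error probability of joint typicality decoding, averaged over the codebooks, tends to zero. This average is the same for every message tuple. The point-to-point theorem is the case of one input.

\subsection{Message splitting and encoding}
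There are $B+1$ blocks of length $n$. In each of the first $B$ blocks, each user has a new common message of rate $R_c$ and a new private message of rate $R_p$. In the last block these messages are fixed and known.

For every block, draw fresh i.i.d.\ codebooks for $U_1,U_2$ at rate $R_c$, for $V_1,V_2$ at rate $R_p$, and for $X_r$ at rate $\log q$. User $i$ combines its two codewords as in \eqref{Input}. All transmitted symbols lie in $[-1,1]$.

\subsection{Relay processing}
The relay quantizes the samples of block $b$ one by one. The resulting sequence $Q^n(b)$ takes one of $q^n$ values, and it is the relay's message in block $b+1$. The message $Q^n(0)$ of the first block is fixed.

\subsection{Decoding}
In block $B+1$, receiver 1 knows both common codewords, so it can decode $Q^n(B)$ by \eqref{Cq}. It then treats the blocks $b=B,\dots,1$ in turn, each time knowing $Q^n(b)$.

The codebooks and the noise of block $b$ are independent of all messages sent in that block, including $Q^n(b-1)$. Averaged over the private codebooks, the channel
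\begin{align*}
(U_1,U_2,X_r)\longrightarrow(Y_1,Q)
\end{align*}
in block $b$ is therefore a memoryless MAC, used at rates $(R_c,R_c,\log q)$. Six of its seven constraints are \eqref{Cc1} and \eqref{Cc2}, and the seventh follows from \eqref{Cq}. The receiver thus recovers both common messages and $Q^n(b-1)$. If $R_c=0$, only \eqref{Cq} is needed, as in block $B+1$. Knowing these three codewords, it decodes its private message by \eqref{Cp}. Receiver 2 does the same, under the same constraints by symmetry.

Each decoding step fails with vanishing probability when it is given the true values from the earlier steps. For fixed $B$, a union bound over the first step to fail shows that the average error probability tends to zero as $n\to\infty$. Hence there are reliable codes of sum-rate $2(R_p+R_c)B/(B+1)$, and we let $B\to\infty$.
\end{proof}

Forwarding quantized samples without Wyner--Ziv binning is the idea of \cite{ADT,NNC}, and its combination with backward decoding is found in \cite{WX,HouK}. The closest scheme for the IRC is that of \cite{KLCS}. Here a $q$-point scalar quantizer replaces its random quantization codebooks, which is why the MAC theorem suffices for the analysis.

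\section{GDoF: Evaluation of the Rates}
\label{Section:GDoF}
One elementary estimate handles all the constraints of Theorem~\ref{Thm:QF}.

\begin{lemma}
\label{Lem:Minor}
Let $W=H\xi+E$, where $H$ has at most two rows, the entries of $\xi$ are independent and uniform on $[-\frac12,\frac12]$, and $\mathbb E\|E\|^2=O(1)$. The error $E$ may depend on $\xi$. If $G$ is a nonsingular square submatrix of $H$ whose columns lie in $J$, then
\begin{align*}
I(\xi_J;W|\xi_{J^c})\geq\log|\det G|-O(1).
\end{align*}
\end{lemma}
\begin{proof}
By the chain rule, shrinking $J$ cannot increase the left side, so let $J$ be the column set of $G$. Then $h(G\xi_J|\xi_{J^c})=\log|\det G|$. The pair $(W,\xi_{J^c})$ determines $G\xi_J$ up to the corresponding entries of $E$. The Gaussian entropy bound therefore gives $h(G\xi_J|W,\xi_{J^c})\leq O(1)$.
\end{proof}

\subsection{The private rate}
Removing $U_1,U_2,X_r$ from $Y_1$ leaves $s^{1-\alpha}V_1+V_2+Z_1$. By Lemma~\ref{Lem:Minor}, we may take
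\begin{align}
\label{Rp}
R_p=(pL-K)^+,
\end{align}
where $K$ denotes a sufficiently large absolute constant.

\subsection{The common rate}
Measure the three links into receiver 1 relative to $s^p$:
\begin{align*}
e_1=1-p,\qquad e_2=\alpha-p,\qquad e_r=\beta-p .
\end{align*}
Then $\max\{e_1,e_2\}=\alpha$. Put $w=(\min\{e_1,e_2\})^+$, so that $0\leq w\leq\alpha$. Let $\rho$ be a number with $0\leq\rho\leq\min\{\gamma,e_r^+\}$, to be fixed below, and write
\begin{align}
\label{Matrix}
\begin{bmatrix}s^{-p}Y_1\\ s^\rho Q\end{bmatrix}
=\begin{bmatrix}s^{e_1}&s^{e_2}&s^{e_r}\\ s^\rho&s^\rho&0\end{bmatrix}
\begin{bmatrix}U_1\\U_2\\X_r\end{bmatrix}
+\begin{bmatrix}E_1\\E_2\end{bmatrix}.
\end{align}
Here $|E_1|\leq1+|Z_1|$. The right side of \eqref{Cq} is positive, and it is at least $e_r^+L-O(1)$ by Lemma~\ref{Lem:Minor} applied to the first row. Let $q$ be the largest integer at most $s^\rho$ that satisfies \eqref{Cq}. Then
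\begin{align*}
\rho L-O(1)\leq\log q\leq\rho L .
\end{align*}
By \eqref{QErr} and $\rho\leq\gamma\leq\alpha$, we have $|E_2|\leq1+2s^\rho/q+2|Z_r|$. So the lemma applies to both rows together.

The $2\times2$ minor on the first two columns of \eqref{Matrix} has absolute value $\kappa s^{\alpha+\rho}$. The other two have absolute value $s^{e_r+\rho}$. These minors, the single entries, and the nonnegativity of mutual information bound the right sides of \eqref{Cc1} and \eqref{Cc2} from below, up to $O(1)$, as follows.
\begin{center}
\small
\begin{tabular}{ccc}
\toprule
 & $|T|=1$ & $|T|=2$\\
\midrule
\eqref{Cc1} & $\max\{w,\rho\}L$ & $(\alpha+\rho)L+\log\kappa$\\
\eqref{Cc2} & $\max\{w,e_r+\rho\}L$ & $(\max\{\alpha,e_r\}+\rho)L+\log\kappa$\\
\bottomrule
\end{tabular}
\end{center}
Since $\log q\leq\rho L$ and $\kappa\leq1$, we may take
\begin{align}
\label{Rc}
R_c=\left(tL+\tfrac12\log\kappa-K\right)^+
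\end{align}
for any $t$ that satisfies
\begin{align}
\label{Need}
\begin{aligned}
t&\leq\max\{w,\rho\},&\quad 2t&\leq\alpha+\rho,\\
t&\leq\max\{w-\rho,e_r\},&\quad 2t&\leq\max\{\alpha,e_r\}.
\end{aligned}
\end{align}

\subsection{The choice of quantizer}
Set $t=D/2-p$. The entries of \eqref{D} give
\begin{align}
\label{H1}
t&\leq\max\{w,e_r\}&&\text{(entries 1 and 5)},\\
\label{H2}
t&\leq\max\{w,\gamma\}&&\text{(entries 2 and 6)},\\
\label{H3}
2t&\leq\max\{\alpha,e_r\}&&\text{(entry 3)},\\
\label{H4}
2t&\leq\alpha+\gamma&&\text{(entry 4)}.
\end{align}

If $e_r\leq w$, take $\rho=0$. Then \eqref{H1} and \eqref{H3} say that $t\leq w$ and $2t\leq\alpha$, which gives \eqref{Need}.

If $e_r>w$, take $\rho=\min\{\gamma,e_r\}$. The first line of \eqref{Need} follows from \eqref{H2} and \eqref{H4} when $\rho=\gamma$, and from \eqref{H1} and \eqref{H3} when $\rho=e_r$. The second line follows from \eqref{H1}, which now says $t\leq e_r$, and from \eqref{H3}.

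In both cases, Theorem~\ref{Thm:QF} with \eqref{Rp} and \eqref{Rc} yields
\begin{align*}
C_\Sigma\geq2(R_p+R_c)\geq DL+\log\kappa-4K .
\end{align*}
This is the lower bound in \eqref{Gap}. For fixed $\alpha\neq1$ we have $\kappa\to1$ as $s\to\infty$, so $d=D$. This completes the proof of Theorem~\ref{Thm:Main}.

\appendices
\section{Proof of Theorem \ref{Thm:Upper}}
\label{App}
We first show that, for either choice of $W_1$,
\begin{align}
\label{Key}
h(W_1^n|m_1)\geq h(S_2^n)-n/2 .
\end{align}
If $W_1=(\tilde Y_1,Y_r)$, the left side is
\begin{align*}
h(S_2^n,\ s^\gamma X_2^n+Z_r^n)\geq h(S_2^n)+h(Z_r^n)\geq h(S_2^n).
\end{align*}
If $W_1=Y_1$, we give the receiver a combination of noises that lets it track the relay. This device comes from earlier bounds for the IRC, cf.\ \cite{MDG,CSa,CSj}. With $N=Z_r-s^{\gamma-\alpha}Z_1$, we have
\begin{align}
\label{Track}
\begin{aligned}
Y_r&=s^\gamma X_1+s^{\gamma-\alpha}S_2+N,\\
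Y_1&=sX_1+s^\beta X_r+S_2 .
\end{aligned}
\end{align}
Condition on $(m_1,N^n)$. Then $S_2^{k-1}$ determines $Y_r^{k-1}$, hence $X_{rk}$, and hence $Y_{1k}-S_{2k}$. By induction on $k$, the sequences $Y_1^k$ and $S_2^k$ determine each other. The chain rule, and the independence of $m_1$ from $(S_2^n,N^n)$, give
\begin{align*}
h(Y_1^n|m_1)\geq h(Y_1^n|m_1,N^n)=h(S_2^n|N^n).
\end{align*}
Now \eqref{Key} follows, because $S_2^n-Z_1^n-N^n$ is a Markov chain and so
\begin{align*}
I(S_2^n;N^n)\leq I(Z_1^n;N^n)=\frac n2\log\left(1+s^{2(\gamma-\alpha)}\right)\leq\frac n2 .
\end{align*}

Below, $n$ is large enough that the error term in Fano's inequality is at most $n$.

\emph{Proof of \eqref{UB1}.} The entropy $h(W_1^n|m_1,m_2)$ is positive. For $W_1=(\tilde Y_1,Y_r)$ it equals $h(Z_1^n,Z_r^n)$, and for $W_1=Y_1$ it is at least $h(Y_1^n|m_1,m_2,Z_r^n)=h(Z_1^n)$. Therefore
\begin{align*}
nR_1-n\leq I(m_1;W_1^n|m_2)\leq h(W_1^n|X_2^n).
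\end{align*}
Add the same inequality for user 2.

\emph{Proof of \eqref{UB2}.} By \eqref{Key},
\begin{align*}
nR_1-n\leq I(m_1;W_1^n)\leq h(W_1^n)-h(S_2^n)+n/2 .
\end{align*}
For user 2, subtract multiples of $X_1$ and $S_2$ from $\tilde Y_2$ and $Y_r$, as in \eqref{Track}, to obtain
\begin{align*}
nR_2-n&\leq I(m_2;S_2^n,\tilde Y_2^n,Y_r^n|m_1)\\
&=h(S_2^n,\ Z_2^n-s^{1-\alpha}Z_1^n,\ N^n)-h(Z_1^n,Z_2^n,Z_r^n)\\
&\leq h(S_2^n)+npL+O(n).
\end{align*}
The last step holds because $Z_2^n-s^{1-\alpha}Z_1^n$ has level $p$ and $N^n$ has level $0$. Adding the two inequalities cancels $h(S_2^n)$.

\emph{Proof of \eqref{UB3}.} The noise $Z_2^n$ is independent of $(m_1,W_1^n)$. Using \eqref{Key} again,
\begin{align*}
nR_1-n&\leq I(m_1;S_1^n,W_1^n)\\
&=h(S_1^n)+h(W_1^n|S_1^n)-h(Z_2^n)-h(W_1^n|m_1)\\
&\leq h(W_1^n|S_1^n)+h(S_1^n)-h(S_2^n)+n/2 .
\end{align*}
Adding the same inequality for user 2 cancels $h(S_1^n)$ and $h(S_2^n)$. \qed

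\end{document}
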